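# Einstein Gravity as a Rank One Noncommutative Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rank one noncommutative Yang-Mills theory is known to describe a deformation of the self-dual sector of four-dimensional gravity. We show that on a larger Moyal space it contains all tree amplitudes of Einstein gravity, in every dimension $d\ge4$, for all polarizations and without a semi-classical limit. Starting from the frame bundle construction of Hanada, Kawai and Kimura, we compute the star-products of the relevant photon waves in closed form. This gives a double copy formula that needs neither a momentum kernel nor colour-dual numerators: an $n$-graviton amplitude is a sum of $(n-2)!$ derivatives of gluon amplitudes along an explicit on-shell shift. The formula extends to a massive matter line and to single-trace Einstein-Yang-Mills amplitudes.

## 1 Introduction

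Szabo and Trojani [1, 2] placed Moyal-deformed gauge theories within the double copy. One of their conclusions is that a rank one theory, whose gauge algebra $\mathfrak u_\star(1)$ consists of functions under the star-commutator, is itself a double copy:
$$\mathfrak u_\star(1)\ \text{Gauge Theory}\ =\ \text{Adjoint Scalar Theory}\ \otimes\ \text{Gauge Theory}\ .\tag{1}$$
The first factor replaces colour matrices by Moyal phases. They offer (1) as an explanation of why rank one theories resemble gravity, and make the link explicit in the four-dimensional self-dual sector. There the $\mathfrak u_\star(1)$ equation is a deformation of Plebański's equation. Self-dual gravity is recovered at first order in the bivector $\theta$, and its tree amplitudes beyond three points vanish for generic momenta.

In this paper we establish such a link for full Einstein gravity, in any dimension and at finite $\theta$. Theorem 1 identifies every tree-level graviton amplitude with a photon amplitude of a $\mathfrak u_\star(1)$ Yang-Mills theory. Theorem 2 and its corollary then give the gravitational form of (1):
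$$M_n=\sum_{w\in S_{n-2}}\frac{\partial^{\,n-2}}{\partial z_1\cdots\partial z_{n-2}}\Big[(\varepsilon_n\cdot\Lambda_w\,\varepsilon_{n-1})\ \hat{\mathcal A}(w,n-1,n)\Big]_{z=0}\ .\tag{2}$$
Here $\Lambda_w$ is the ordered product of the null rotations $1+z_i\,k_i\wedge\varepsilon_i$, and $\hat{\mathcal A}$ is the colour-ordered gluon amplitude on the shifted kinematics (12).

The closest earlier work is by Hanada, Kawai and Kimura [3]. They showed that covariant derivatives, regarded as vector fields on the frame bundle, solve the Yang-Mills matrix model equations exactly when the metric is Ricci-flat. This is Lemma 1 below, and it is their result; they do not compute amplitudes. Yang-Mills equations for vector fields go back to Mason and Newman [4]. In other approaches to emergent gravity the Einstein-Hilbert action is induced at one loop [5].

Graviton amplitudes can also be built from gluon amplitudes through the KLT and BCJ relations [6, 7], or from collinear limits of amplitudes with twice as many gluons [8]. Cheung and Mangan [9] recast gravity as Yang-Mills theory on a curved background, which expands graviton amplitudes in Einstein-Yang-Mills amplitudes. Our treatment of two legs as a fluctuation follows Arkani-Hamed and Kaplan [10]. Our shift resembles the BCFW shift [11], and its generator resembles the subleading soft graviton operator [12]. To our knowledge, the multiplication rule of §4 and the amplitude formulas of §5 are new.

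## 2 Amplitudes from Field Equations

**Conventions.** Fields and kinematics are complex, and indices are raised with the Minkowski metric $\eta$ on $\mathbb R^d$. We write plane waves as $\mathrm e^{k\cdot x}$ and absorb couplings into the fields. Amplitudes therefore differ from the usual ones by a constant at each multiplicity.

Leg $i$ carries vectors $k_i,\varepsilon_i$ with $k_i^2=k_i\cdot\varepsilon_i=\varepsilon_i^2=0$. Tensors of the form $\varepsilon_i\otimes\varepsilon_i$ span the graviton polarizations. The linearized field strength is the antisymmetric matrix
$$F_i=k_i\wedge\varepsilon_i\ ,\qquad F_i\,v=k_i\,(\varepsilon_i\cdot v)-\varepsilon_i\,(k_i\cdot v)\ .$$
It obeys $F_ik_i=F_i\varepsilon_i=0$ and $F_i^2=0$.

For a set or word $I$ we put $k_I=\sum_{i\in I}k_i$. In an $n$-point amplitude the outgoing leg has momentum $q=k_1+\dots+k_{n-1}$ and polarization $\varepsilon_n$, with $q^2=q\cdot\varepsilon_n=\varepsilon_n^2=0$. Momenta are *generic* if $k_I^2\ne0$ for all $I\subset\{1,\dots,n-1\}$ with $2\le|I|\le n-2$.

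We use the standard description of tree amplitudes by multi-particle solutions [13, 14, 15], which we now recall.

**Gauge Theory.** With $D_a=\partial_a+A_a$ and $\partial_a=\partial/\partial y^a$, the Yang-Mills equation is
$$Y_a:=[D^b,[D_b,D_a]]=0\ .\tag{3}$$
Insert $A=\sum_wJ(w)\,T_w\,\mathrm e^{k_w\cdot y}$. The sum runs over non-empty words without repeated letters, $T_w$ is a product of free noncommuting symbols $T_i$, and products with a repeated letter are discarded.

Starting from $J(i)=\varepsilon_i$, equation (3) and the Lorenz condition $\partial\cdot A=0$ determine the Berends-Giele currents $J(w)$. They are rational and Lorentz covariant, with poles only at $k_I^2=0$. They solve these equations identically for on-shell $(k_i,\varepsilon_i)$.

For a word containing all $n-1$ letters we omit $J(w)$, and write $Y(w)$ for the coefficient of $T_w\,\mathrm e^{q\cdot y}$ in $Y$. The colour-ordered gluon amplitude is $\mathcal A(w,n)=\varepsilon_n\cdot Y(w)$. It does not depend on the gauge used for the lower currents.

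**Gravity.** Let $t_i$ be commuting variables with $t_i^2=0$, and put $t_I=\prod_{i\in I}t_i$. The product of all variables in use is denoted $t_*$ and called the *top order*. For generic momenta there is a metric
$$\gamma=\eta-2\sum_it_i\ \varepsilon_i\otimes\varepsilon_i\ \mathrm e^{k_i\cdot x}+\sum_{2\le|I|\le n-2}t_I\,h_I\,\mathrm e^{k_I\cdot x}\tag{4}$$
whose Ricci tensor vanishes below top order. The $n$-graviton tree amplitude is read off from
$$R_{ab}=t_*\,\mathcal S_{ab}\,\mathrm e^{q\cdot x}\ ,\qquad M_n=\varepsilon_n\cdot\mathcal S\cdot\varepsilon_n\ .\tag{5}$$
It is independent of the gauge used for the $h_I$, and is unchanged if a top order term is added to $\gamma$. If the total momentum is also non-null, both recursions continue to top order and produce exact solutions.

**Matter Lines.** Consider an exact solution built from $r$ legs. A field of spin $s\in\{0,1\}$ and mass $m$ in the fundamental representation propagates on it with the operator
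$$L\Phi=(D^2-m^2)\Phi\quad(s=0)\ ,\qquad(L\Phi)_a=(D^2-m^2)\Phi_a+2\,[D_a,D_b]\,\Phi^b\quad(s=1)\ .\tag{6}$$
Start from the wave $\zeta\,\mathrm e^{p\cdot y}$ with $p^2=m^2$ and $\zeta\cdot p=0$, omitting $\zeta$ when $s=0$. We assume that $(p+k_I)^2\ne m^2$ for non-empty proper subsets $I$, and that the total momentum is on-shell.

Then $L\Phi=0$ can be solved below top order, leaving a coefficient $S(w)$ for each word of length $r$. Contracting with a transverse outgoing polarization gives the ordered amplitude $\mathcal A(\zeta'|w|\zeta)=\zeta'\cdot S(w)$.

On a gravitational background we replace $D$ by $\nabla$ in (6). We also allow $\Phi$ to carry $\bar s\in\{0,1\}$ further vector indices, on which $\nabla$ and its commutator act. Starting from $\zeta\otimes\bar\zeta\,\mathrm e^{p\cdot x}$, the top coefficient of $L\Phi$ contracted with $\zeta'\otimes\bar\zeta'$ is an amplitude $M$.

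For $s+\bar s=0$ or $1$ this describes a minimally coupled scalar or vector. For $s=\bar s=1$ and $m=0$, $L$ is the Lichnerowicz operator $\nabla^2\Phi_{ab}+2R_{acbd}\Phi^{cd}$, which describes gravitons.

We can now ask:

> **Question 1:** Is there a rank one noncommutative gauge theory whose photon amplitudes include all of the $M_n$?

## 3 Gravitons as Noncommutative Photons

**The Moyal Space.** Let $G$ be the connected Lorentz group, and consider $\mathbb R^d\times G$ with points $(x,g)$. As coordinates take $y=g^{-1}x$ and a chart $u$ on $G$ with range $\mathbb R^{d(d-1)/2}$. Adjoining conjugate variables $\pi$ gives the Moyal space $\mathbb R^{d(d+1)}$ with its canonical constant bivector.

The Weyl symbol map identifies differential operators in $(y,u)$ with functions that are polynomial in $\pi$. It takes composition to the Moyal product, whose expansion terminates on such functions. It takes the commutator with
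$$\partial_a=\frac{\partial}{\partial y^a}=(g^{-1})_a{}^\mu\,\frac\partial{\partial x^\mu}$$
to differentiation in $y^a$. Hence, when the $A_a$ are differential operators on $\mathbb R^d\times G$, equation (3) is exactly the field equation of $\mathfrak u_\star(1)$ Yang-Mills theory with kinetic term along the $d$ directions $y$. We work with operators rather than symbols, and never expand in $\theta$.

A non-degenerate metric can be arranged by pairing each of the other $d^2$ coordinates with a new commuting null direction. Let nothing depend on the new directions, and set the gauge field along them to zero. Then (3) is unchanged, and the remaining components of the gauge field do not feed back into it.

**The Frame Bundle Lift.** For an antisymmetric matrix $X$, define a vector field on $G$ by
$$\Sigma(X)\,\varphi(g)=\partial_z\,\varphi(\mathrm e^{-zX}g)\big|_{z=0}\ .$$
Given a vielbein $E_b$ with Levi-Civita spin connection $\omega_b$, put
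$$D_a=(g^{-1})_a{}^b\,\big(E_b+\Sigma(\omega_b)\big)\ .\tag{7}$$
The *lift* of a tensor field $T$, given by its frame components, is $\tilde T(x,g)=g^{-1}T(x)$, with $g^{-1}$ acting on every index. Since $\Sigma(X)\tilde T$ is the lift of $XT$, the function $D_a\tilde T$ is the lift of $\nabla_aT$.

**Lemma 1** (Hanada, Kawai, Kimura [3]). *For every vector field $v$, the function $Y_a\tilde v^c$ is the lift of*
$$(\nabla^cR_{fa}-\nabla_fR^c{}_a)\,v^f-R_{fa}\,\nabla^fv^c\ .\tag{8}$$
*In particular, (7) solves (3) at every order at which the Ricci tensor vanishes, together with its lower orders.*

*Proof.* With $[\nabla_b,\nabla_a]v^c=R^c{}_{fba}v^f$ we have
$$\nabla^b[\nabla_b,\nabla_a]v^c-[\nabla_b,\nabla_a]\nabla^bv^c=(\nabla^bR^c{}_{fba})\,v^f-R_{fa}\nabla^fv^c\ .$$
The contracted Bianchi identity turns this into (8). Finally, $Y_a$ is a vector field on $\mathbb R^d\times G$, so it is determined by its action on the functions $\tilde v^c$. ∎

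**Photon Waves.** For the metric (4) choose the vielbein with
$$E_b{}^\mu=\delta_b^\mu+\sum_it_i\,\varepsilon_{ib}\,\varepsilon_i^\mu\,\mathrm e^{k_i\cdot x}+\cdots\ .$$
The torsion-free condition gives $\omega_b=\sum_it_i\,\varepsilon_{ib}\,F_i\,\mathrm e^{k_i\cdot x}+\cdots$. Thus $D_a=\partial_a+\sum_it_iW_{i,a}+\cdots$, where
$$W_{i,a}=(g^{-1}\varepsilon_i)_a\ \mathrm e^{k_i\cdot x}\,\big(\varepsilon_i\cdot\partial_x+\Sigma(F_i)\big)\ .\tag{9}$$
These are the photons that represent gravitons.

Let $\mathfrak D_k$ be the span of the operators
$$\mathrm e^{k\cdot x}\,\varphi(g)\ \frac{\partial}{\partial x^{\mu_1}}\cdots\frac{\partial}{\partial x^{\mu_j}}\ \Sigma(X_1)\cdots\Sigma(X_l)\ ,\tag{10}$$
with $\varphi$ polynomial in the entries of $g$. The coefficient of $t_I$ in (7) lies in $\mathfrak D_{k_I}$. Such operators are determined by their action on the states $\mathrm e^{p\cdot x}\varphi(g)$. Since $\varphi$ is polynomial, it can be evaluated on complex Lorentz transformations.

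For an outgoing photon we need a linear functional on gauge fields $B_a\in\mathfrak D_q$. We let $B_a$ act on the $x$-independent function $g^{-1}\varepsilon_n$ and define
$$\Pi(B)=(g^{-1}\varepsilon_n)^a\,B_a\,(g^{-1}\varepsilon_n)\ .\tag{11}$$
On a wave (9) with data $(q,\varepsilon)$ this gives $(\varepsilon_n\cdot\varepsilon)^2\,(g^{-1}q)\,\mathrm e^{q\cdot x}$. So $\Pi$ projects onto the polarization $\varepsilon_n\otimes\varepsilon_n$.

It also annihilates the image of the linearized Yang-Mills operator, as an outgoing state must. Indeed, if $\varphi$ does not depend on $x$, then $[\partial_a,B]\varphi=(g^{-1}q)_a\,B\varphi$ for all $B\in\mathfrak D_q$. Hence
$$\Pi\big([\partial^b,[\partial_b,B_a]]-[\partial_a,[\partial^b,B_b]]\big)=0\ ,$$
because $q^2=\varepsilon_n\cdot q=0$.

The waves (9) are not Moyal plane waves. Their momentum along $y$ is $g^{-1}k_i$, and $\Sigma$ does not commute with $\partial_a$. This raises a second question:

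> **Question 2:** What replaces the Moyal phases in (1) for the waves (9)?

## 4 Star-Products of Photon Waves

**An On-Shell Shift.** Take a word $w$, labelled here as $1\,2\cdots r$, together with an arbitrary vector $p$. Put
$$P_i=p+k_i+\dots+k_r\ ,\qquad P_{r+1}=p\ ,$$
$$\Lambda_i=1+z_iF_i\ ,\qquad\Lambda_{<i}=\Lambda_1\cdots\Lambda_{i-1}\ ,\qquad\Lambda_w=\Lambda_1\cdots\Lambda_r\ .$$
Each $\Lambda_i=\exp(z_iF_i)$ is a Lorentz transformation. Define
$$\hat k_i=\Lambda_{<i}\,(k_i-z_iF_iP_{i+1})\ ,\qquad\hat\varepsilon_i=\frac{\Lambda_{<i}\,\varepsilon_i}{1-z_i\,\varepsilon_i\cdot P_{i+1}}\ ,\qquad\hat p=\Lambda_wp\ ,\qquad\hat\zeta=\Lambda_w\zeta\ .\tag{12}$$
Each leg rotates everything to its right and absorbs the recoil.

A hat on a function means that it is evaluated on (12). We write $\Delta_w$ for $\partial_{z_1}\cdots\partial_{z_r}$ at $z=0$.

**Lemma 2.** *The shifted data are on-shell, and*
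$$\hat k_i+\dots+\hat k_r+\hat p=\Lambda_{<i}P_i\ ,\qquad\hat k_i\wedge\hat\varepsilon_i=\Lambda_{<i}\,F_i\,\Lambda_{<i}^{-1}\ .\tag{13}$$
*In particular the total momentum $P_1$ is unchanged.*

*Proof.* We have
$$k_i-z_iF_iP_{i+1}=(1-z_i\,\varepsilon_i\cdot P_{i+1})\,k_i+z_i\,(k_i\cdot P_{i+1})\,\varepsilon_i\ .$$
This vector lies in the totally null plane spanned by $k_i$ and $\varepsilon_i$, which gives the on-shell conditions. Taking its wedge product with $\varepsilon_i$ gives the second identity. The first follows by summing $\hat k_j=\Lambda_{<j}P_j-\Lambda_{<j+1}P_{j+1}$. ∎

**The Multiplication Rule.** Let $f$ be a Lorentz covariant tensor-valued rational function of the on-shell data of $w$, regular at the given kinematics. Define an operator by
$$O_w[f]\,\big(\mathrm e^{p\cdot x}\varphi\big)=\mathrm e^{(p+k_w)\cdot x}\ \Delta_w\Big[(g^{-1}\hat f\,)\ \varphi(\Lambda_w^{-1}g)\Big]\ ,\tag{14}$$
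where the shift uses the momentum $p$ of the state. The coefficient of the exponential is polynomial in $p$ and involves finitely many derivatives of $\varphi$, so $O_w[f]\in\mathfrak D_{k_w}$.

If $f$ also depends on the data $(p,\zeta)$ of a matter line, we use the right-hand side of (14) to define a state $\Psi_w[f;\varphi]$. In that case $w$ may be empty.

**Lemma 3.** *For disjoint words $v$ and $w$:*

*(a)* $O_i[\varepsilon_i]=W_i$;

*(b)* $O_v[f]\,O_w[f']=O_{vw}[f\otimes f']$ *and* $O_v[f]\,\Psi_w[f';\varphi]=\Psi_{vw}[f\otimes f';\varphi]$;

*(c)* $[\partial_a,O_w[f]]=O_w[(k_w)_a\,f]$ *and* $\partial_a\Psi_w[f;\varphi]=\Psi_w[(p+k_w)_a\,f;\varphi]$.

*Proof.* (a) The derivative at $z_i=0$ of $(1-z_i\,\varepsilon_i\cdot p)^{-1}\varphi(\Lambda_i^{-1}g)$ is $(\varepsilon_i\cdot p+\Sigma(F_i))\varphi$.

(b) The state (14), with $f'$ in place of $f$, has momentum $p+k_w$. So $O_v[f]$ shifts the legs of $v$ exactly as they are shifted in the word $vw$. It also replaces $g$ by $\Lambda_v^{-1}g$ in that state, which produces
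$$(g^{-1}\Lambda_v\hat f')\ \varphi(\Lambda_{vw}^{-1}g)\ .$$
By covariance, $\Lambda_v\hat f'$ is $f'$ evaluated on the shifted data of $w$ rotated by $\Lambda_v$. These are the shifted data of the same legs in the word $vw$. The same holds for $p$ and $\zeta$, which proves both identities.

(c) Acting after $O_w[f]$, the operator $\partial_a$ multiplies by $g^{-1}(p+k_w)$. Acting before, it multiplies $\varphi$ by $g^{-1}p$, which (14) converts into $g^{-1}\Lambda_wp=g^{-1}\hat p$. By (13) the first vector equals $g^{-1}(\hat p+\hat k_w)$, and the difference of the two equals $g^{-1}\hat k_w$. ∎

Since $g$ preserves $\eta$, the map $f\mapsto O_w[f]$ also commutes with index contractions. The substitution
$$f\ T_w\,\mathrm e^{k_w\cdot y}\ \longmapsto\ t_w\,O_w[f]\tag{15}$$
therefore preserves every operation occurring in (3), and together with $\Psi_w$ every operation in (6). It is well defined on on-shell functions by Lemma 2. Consequently
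$$\mathbf D_a=\partial_a+\sum_wt_w\,O_w[J_a(w)]\tag{16}$$
solves the $\mathfrak u_\star(1)$ equations in Lorenz gauge, at all orders at which the currents exist. Its linear term is $\sum_it_iW_i$.

This answers Question 2: the Moyal phase of an ordering is replaced by a derivative along the shift (12).

**Uniqueness.** It remains to compare (16) with the lift of a metric.

**Lemma 4.** *Suppose that $k_I^2\neq0$ for $2\le|I|\le\ell$. Let $D_a=\partial_a+\sum_It_IA_{I,a}$, with $A_{I,a}\in\mathfrak D_{k_I}$ and $A_i=W_i$, solve (3) at all orders $|I|\le\ell$. Then there is an operator $U=1+\sum_{|I|\ge2}t_IU_I$, with $U_I\in\mathfrak D_{k_I}$, such that $UD_aU^{-1}=\mathbf D_a$ at these orders.*

*Proof.* Filter $\mathfrak D_k$ by the number $l$ of factors $\Sigma$ in (10). The commutator $[\partial_a,\Sigma(X)]=-(g^{-1}X\partial_x)_a$ contains no such factor. Hence $[\partial_a,\,\cdot\,]$ is left multiplication by $(g^{-1}k)_a$ plus a map that lowers $l$.

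It follows that $\square=[\partial^a,[\partial_a,\,\cdot\,]]$ equals $k^2$ plus a locally nilpotent map. So $\square$ is invertible on $\mathfrak D_k$ whenever $k^2\ne0$.

Conjugation by $1+t_I\,\xi$, with $\xi\in\mathfrak D_{k_I}$, subtracts $[\partial_a,\xi]$ from $A_{I,a}$. Otherwise it only affects orders that strictly contain $I$. Choosing $\xi=\square^{-1}[\partial^a,A_{I,a}]$ for $|I|=2,3,\dots,\ell$ in turn imposes the Lorenz condition. The waves $W_i$ satisfy it already.

In Lorenz gauge, (3) expresses $\square A_I$ in terms of lower orders. The solution is therefore unique, and it must be (16). ∎

## 5 Photon Amplitudes are Graviton Amplitudes

**The Rank One Theory.** Truncate (16) below top order, and let $t_*\,\mathbf Y_a$ be the left-hand side of (3) on this field. Then $\Pi(\mathbf Y)$ gives the $n$-photon amplitude of the $\mathfrak u_\star(1)$ theory for the waves (9).

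**Theorem 1.** *For all $d\ge4$, all $n\ge3$ and generic momenta, the $\mathfrak u_\star(1)$ solution (16) is gauge equivalent below top order to the lift of the metric (4). The $n$-photon amplitude equals the $n$-graviton amplitude:*
$$\Pi(\mathbf Y)=M_n\ (g^{-1}q)\ \mathrm e^{q\cdot x}\ .\tag{17}$$
*Explicitly, using the shift (12) with $p=0$,*
$$M_n\ q=\sum_{w\in S_{n-1}}\Delta_w\Big[\hat{\mathcal A}(w,n)\ \Lambda_w\,\varepsilon_n\Big]\ .\tag{18}$$

*Proof.* Let $D$ be the lift of (4). By Lemma 1 and (5), $Y[D]=t_*\,Y^*$ is purely of top order. Lemma 4 with $\ell=n-2$ then gives the gauge equivalence.

Insert the constant vector $v=\varepsilon_n$ in (8). At top order the result is $q^c\,(\mathcal S\,\varepsilon_n)_a\,\mathrm e^{q\cdot x}$, because $q\cdot\varepsilon_n=0$. Hence $\Pi(Y^*)=M_n\,(g^{-1}q)\,\mathrm e^{q\cdot x}$.

Conjugation by $U$ does not change $t_*Y^*$, since $t_*t_I=0$. The field $UDU^{-1}$ differs from the truncation of (16) by a top order term. This changes $Y^*$ by an element in the image of the linearized operator, which $\Pi$ annihilates. This proves (17).

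By (15) we have $\mathbf Y_a=\sum_wO_w[Y_a(w)]$. Applying (14) with $p=0$ and $\varphi=g^{-1}\varepsilon_n$ gives
$$\Pi(\mathbf Y)=\mathrm e^{q\cdot x}\,g^{-1}\sum_w\Delta_w\big[(\varepsilon_n\cdot\hat Y(w))\,\Lambda_w\varepsilon_n\big]\ .$$
The shift preserves the total momentum $q$, so $\varepsilon_n\cdot\hat Y(w)$ is the on-shell amplitude $\hat{\mathcal A}(w,n)$. Comparison with (17) gives (18). ∎

This answers Question 1.

**The Double Copy Formula.** A shorter formula results if two legs are treated as a matter line.

**Theorem 2.** *The tree amplitude of $r$ gravitons and a matter line of type $(s,\bar s)$ and mass $m$, with kinematics as in §2, is*
$$M=\sum_{w\in S_r}\Delta_w\Big[(\bar\zeta'\cdot\Lambda_w\,\bar\zeta)\ \hat{\mathcal A}(\zeta'|w|\zeta)\Big]\ .\tag{19}$$
*Here $\mathcal A$ is the gauge theory amplitude for spin $s$ and mass $m$. The outgoing leg is not shifted, and the first factor is omitted when $\bar s=0$.*

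*Proof.* The background is an exact Ricci-flat solution. By Lemmas 1 and 4, its lift satisfies $UDU^{-1}=\mathbf D$ at all orders.

Let $\Phi$ be the gravitational matter solution, so that $L\Phi=t_*\,S^{\rm gr}\,\mathrm e^{P_1\cdot x}$. Since $D$ is the lift of $\nabla$, the lifted field solves the gauge theory equation
$$L[D]\,\tilde\Phi=t_*\,(g^{-1}S^{\rm gr})\,\mathrm e^{P_1\cdot x}\ .$$
The extra index of $\tilde\Phi$ is now only a label. The field $U\tilde\Phi$ solves the same equation with $\mathbf D$ in place of $D$, and has the same zeroth order term.

On the other hand, apply $f\,T_w\mapsto t_w\Psi_w[f;\varphi]$ to the gauge theory matter solution. Take $\varphi=g^{-1}\bar\zeta$, or $\varphi=1$ if $\bar s=0$. By Lemma 3 this gives a field $\boldsymbol\Phi$ with the same zeroth order term as $\tilde\Phi$, and
$$L[\mathbf D]\,\boldsymbol\Phi=t_*\sum_w\Psi_w[S(w);\varphi]\ .$$

At order $t_I$ the free part of $L$ is the number $(p+k_I)^2-m^2$. It is non-zero for non-empty $I$ below top order, so $U\tilde\Phi=\boldsymbol\Phi$ there by induction. It vanishes at top order, so the two right-hand sides agree. Setting $g=1$ gives
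$$S^{\rm gr}=\sum_w\Delta_w\big[\hat S(w)\otimes\Lambda_w\bar\zeta\,\big]\ .$$
Now contract with $\zeta'\otimes\bar\zeta'$. Since $P_1$ is not shifted, $\zeta'\cdot\hat S(w)$ is the on-shell amplitude, and (19) follows. ∎

**Corollary.** *Formula (2) holds for all $d\ge4$, all $n\ge3$ and generic momenta, with $p=k_{n-1}$ and $\hat\varepsilon_{n-1}=\Lambda_w\varepsilon_{n-1}$.*

*Proof.* In (19) take $r=n-2$, $s=\bar s=1$, $m=0$, $\zeta=\bar\zeta=\varepsilon_{n-1}$ and $\zeta'=\bar\zeta'=\varepsilon_n$. We must identify the amplitudes on the two sides.

Commuting derivatives gives
$$D^a(L\Phi)_a=D^2(D\cdot\Phi)+Y_b\Phi^b\ .$$
As $Y=0$ and the initial wave is transverse, induction shows that $D\cdot\Phi$ vanishes below top order.

The linearized Yang-Mills operator is $(L\Phi)_a-D_a(D\cdot\Phi)$. Its second term is therefore of top order and proportional to $q_a$, so it is removed by $\varepsilon_n$. Thus $\mathcal A(\varepsilon_n|w|\varepsilon_{n-1})=\mathcal A(w,n-1,n)$.

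The same identity for the lifted derivative shows that the gravitational field $\Phi_{ab}$ has no divergence below top order. It is symmetric, and it is traceless below top order because $\mathrm{tr}\,L\Phi=\nabla^2\,\mathrm{tr}\,\Phi$.

On a Ricci-flat background, a metric variation $h$ changes the Ricci tensor by
$$\delta R_{ab}=-\tfrac12(Lh)_{ab}+\nabla_{(a}\big(\nabla^ch_{b)c}-\tfrac12\nabla_{b)}\mathrm{tr}\,h\big)\ .$$
Adding $h=-2\,t_{n-1}\Phi$ to the background therefore gives a metric of the form (4). The gradient term in $\delta R_{ab}$ is of top order and is removed by $\varepsilon_n\otimes\varepsilon_n$. Hence $M=M_n$. ∎

**Properties.** Each term of (19) is separately invariant under $\varepsilon_i\mapsto\varepsilon_i+c\,k_i$ for $i=1,\dots,r$. Indeed, the shifted momenta depend on $\varepsilon_i$ only through $F_i$, and by (13) the vector $\hat\varepsilon_i$ changes by a multiple of $\hat k_i$.

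No reference vectors or spurious poles occur. By (13) the invariants $P_i^2$ are not shifted, so the poles along the line stay simple. Individual terms have higher order poles in the channels $k_I^2$, and the theorem implies that these cancel in the sum.

**Adding Gluons.** Give the line a colour index, and add to $\nabla$ a matrix gauge field with curvature $\mathsf F$ that solves the Yang-Mills equation on the Ricci-flat background. The only new term in (8) is $(\nabla^b\mathsf F_{ba})v^c$, which vanishes. So the lift solves the $\mathfrak u_\star(N)$ equations.

A gluon contributes the wave $(g^{-1}\varepsilon_i)\,\mathrm e^{k_i\cdot x}\,T_i$. This is again $O_i[\varepsilon_i]$, provided that for gluon letters we set $z_i=0$, take no derivative and multiply by the colour matrix $T_i$. With this convention the proofs of Lemmas 3 and 4 and of Theorem 2 are unchanged.

Thus (19) also gives the amplitudes with gluons in which no graviton is exchanged between coloured particles. The sum then runs over all orderings of gluons and gravitons in which the gluons have a prescribed order. For $s=1$ and $\bar s=m=0$, these are the single-trace Einstein-Yang-Mills amplitudes with any number of gravitons.

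## 6 Examples

**Three Points.** For $r=1$ and $s=1$, equation (6) gives $\mathcal A=2\,\zeta'\cdot(\varepsilon\cdot p+F)\,\zeta$. The shift fixes $F$, divides $\varepsilon\cdot p$ by $1-z\,\varepsilon\cdot p$, and sends $\zeta$ to $(1+zF)\zeta$. Since $F^2=0$, we find $\hat{\mathcal A}=(1+z\,\varepsilon\cdot p)\,\mathcal A+O(z^2)$. Then (19) gives
$$M=2\,\big[\zeta'\cdot(\varepsilon\cdot p+F)\,\zeta\big]\,\big[\bar\zeta'\cdot(\varepsilon\cdot p+F)\,\bar\zeta\,\big]\ ,$$
which is the familiar square of the three-gluon amplitude.

**Compton Scattering.** Take $r=2$, $s=\bar s=0$ and any mass. Put
$$a=p\cdot k_1\ ,\qquad b=p\cdot k_2\ ,\qquad c=k_1\cdot k_2=-a-b\ ,\qquad X=p\cdot F_1F_2\,p\ .$$
The ordered gauge theory amplitudes are $\mathcal A(12)=2X/(bc)$ and $\mathcal A(21)=2X/(ac)$.

For the word $12$, remove the overall rotation $\Lambda_1$ by Lorentz invariance. Then $F_1$ and $F_2$ are fixed, and
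$$k_1\mapsto k_1-z_1F_1(p+k_2)\ ,\qquad k_2\mapsto k_2-z_2F_2\,p\ ,\qquad p\mapsto p+z_2F_2\,p\ .$$
Both $X$ and $b$ are unchanged. With $\alpha=k_2\cdot F_1p$ and $\beta=k_1\cdot F_2p$, we have
$$\hat c=c-z_1\alpha-z_2\beta-z_1z_2\,(X+k_2\cdot F_1F_2\,p)\ .$$
Differentiating and adding the word $21$ gives
$$M=\frac{2X}{a\,b\,c^2}\,\Big[-c\,X+a\ k_2\cdot F_1F_2\,p+b\ k_1\cdot F_2F_1\,p-2\alpha\beta\Big]\ .$$

The bracket is gauge invariant, so we evaluate it with $\varepsilon_i\cdot p=0$. Write $\rho=(k_2\cdot\varepsilon_1)(k_1\cdot\varepsilon_2)$. Then $X=-ab\,\varepsilon_1\cdot\varepsilon_2$ and $\alpha\beta=ab\rho$, while each of the two middle terms equals $cX+ab\rho$. The bracket is therefore $cX$, and
$$M=\frac{2\,(p\cdot F_1F_2\,p)^2}{(p\cdot k_1)\,(p\cdot k_2)\,(k_1\cdot k_2)}\ .$$
The double and triple poles have cancelled, leaving the known gravitational Compton amplitude [16].

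This example also shows why the frame directions are needed. With the spacetime vector fields $\mathrm e^{k\cdot x}\,\varepsilon\cdot\partial_x$ alone as gauge algebra, each ordering would be proportional to some $\varepsilon_i\cdot p$. The sum would then vanish in the gauge just used.

## 7 Outlook: Beyond Tree Level?

We have shown that the gravitational content of rank one noncommutative gauge theory is not confined to self-duality. One Moyal space of dimension $d(d+1)$ carries the tree amplitudes of $d$-dimensional Einstein gravity at all multiplicities, and (2) expresses them linearly in terms of gluon amplitudes.

The Moyal space differs from the one used for the self-dual sector in [1, 2]. The gravity that it contains is undeformed, in keeping with their finding that the double copy produces ordinary gravity. We have not addressed their conjecture of a braided double copy for twisted noncommutative gravity. Nor does our construction give general external two-form and dilaton states.

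The $\mathfrak u_\star(1)$ theory has infinitely many modes besides (9), and we make no claim about their unitarity. They are not sourced by gravitons at tree level, but they would circulate in loops. It remains open whether a projection onto the gravitational modes extends (2) to loop integrands.
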